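# Radial symmetry for nonlocal equations with arbitrary nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of $(-\Delta)^{\alpha/2}u=f(u)$ in a ball, with $u=0$ outside. For $1\le\alpha<2$ we prove that all nonzero solutions are radial and strictly decreasing for every bounded Borel function $f$. No continuity, sign or monotonicity condition is needed. The range is sharp in every dimension: the statement is known to fail for $\alpha=2$, and we show that it fails for $\alpha<1$. For $\alpha<1$ we prove symmetry when $f$ is Hölder continuous with exponent above $(1-\alpha)/(1+\alpha)$. We extend the symmetry results to isotropic unimodal Lévy generators and to the whole space. Finally, we disprove the conjecture of Birkner, López-Mimbela and Wakolbinger that their symmetry theorem holds for all rotationally invariant Lévy processes.

## 1. Introduction

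Let $B$ be the open unit ball of $\mathbb R^d$, $d\ge1$. Birkner, López-Mimbela and Wakolbinger [1, Theorem 4.1] stated that bounded nonnegative solutions of
$$(-\Delta)^{\alpha/2}u=f(u)\ \text{ in }B,\qquad u=0\ \text{ outside }B,$$
are radial when $0<\alpha<2$ and $f$ is nonnegative and nondecreasing. They conjectured [1, §4.3] that the same holds for the generator of any Lévy process with rotationally symmetric increments.

### Previous results

Later work with moving planes treats locally Lipschitz $f$ of any sign; see Felmer–Wang [2] and Chen–Li–Li [3]. Jarohs and Weth [4] proved symmetry and strict monotonicity of bounded nonnegative weak solutions for all strictly decreasing, nonintegrable Lévy kernels. For a.e. positive solutions they allow nonincreasing kernels that decrease strictly near the origin. They also treat anisotropic problems. Their theorems require $f$ to be locally Lipschitz, as does the version in the recent survey [5, Theorem 5.1].

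For the Laplacian, there are symmetry theorems for continuous $f\ge0$ (Brock; see [6]) and for certain discontinuous $f\ge0$ (Serra [7], extending work of P.-L. Lions). Without the sign condition symmetry fails. Indeed, for $q>2$ the off-centre bump $(1-|x-x_0|^2/r^2)_+^q$ solves
$$-\Delta u=c_1u^{1-1/q}-c_2u^{1-2/q}.\tag{1}$$

Our main tool is Brock's continuous Steiner symmetrization [6]. Carrillo, Hittmeir, Volzone and Yao [8] showed that it lowers attractive interaction energies at a linear rate. Delgadino and Vaughan [9] proved the same for fractional seminorms. They deduced symmetry of Lipschitz stationary solutions of a fractional thin-film equation, and observed that the method applies to constrained critical points of other isotropic energies. For rough $f$, however, a weak solution need not be critical along the symmetrization. Determining when it is critical is the main issue of this paper.

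### Setting

Let $a\ge0$ and $J(z)=j(|z|)\ge0$, with $\int\min(1,|z|^2)J(z)\,dz<\infty$. The operator
$$Au=-a\Delta u+\mathrm{p.v.}\!\int(u(x)-u(y))J(x-y)\,dy$$
is minus the generator of a rotationally invariant Lévy process. Its symbol and quadratic form are
$$\psi(|\xi|)=a|\xi|^2+\int(1-\cos\xi\cdot z)J(z)\,dz,$$
$$\mathcal E(u)=\int\psi(|\xi|)|\hat u|^2\,d\xi=a\|\nabla u\|_2^2+\frac12\iint(u(x)-u(y))^2J(x-y)\,dx\,dy.$$
Let $\Omega=B$ or $\Omega=\mathbb R^d$. Let $\mathcal D(\Omega)$ consist of the $u\in L^2(\mathbb R^d)$ that vanish outside $\Omega$ and have $\mathcal E(u)<\infty$.

Throughout, $f:[0,\infty)\to\mathbb R$ is **an arbitrary Borel function**. A *solution* is a function $u\in\mathcal D(\Omega)$ with $u\ge0$, $u\not\equiv0$, $f(u)\in L^2(\Omega)$ and
$$\mathcal E(u,\phi)=\int_\Omega f(u)\phi\qquad\text{for all }\phi\in\mathcal D(\Omega).$$
For the fractional Laplacian in $B$ and bounded $f(u)$, this is equivalent to the Green function formulation of [1].

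We call $u$ *radially decreasing* if $u(x)=U(|x-x_0|)$ a.e. in $\Omega$, with $U$ positive and strictly decreasing, and with $x_0=0$ when $\Omega=B$.

For $0<\alpha<1$ put $\gamma=\frac{1-\alpha}{1+\alpha}$. We use the following one-sided condition.

**(H$_\alpha$)** The function $u$ is bounded, $f$ is bounded on $[0,\|u\|_\infty]$, and for every $\eta>0$ there is $C_\eta$ such that
$$f(q)-f(p)\le\eta(q-p)^\gamma+C_\eta(q-p)\qquad\text{for }0\le p\le q\le\|u\|_\infty.$$

For bounded $u$, this holds if $f$ is the sum of a nonincreasing function and a locally Hölder function of exponent greater than $\gamma$.

### New results

**Theorem 1.** *Let $A=(-\Delta)^{\alpha/2}$ and $\Omega=B$.*

*(a) If $1<\alpha<2$, every solution is radially decreasing. If $\alpha=1$, every solution with $f(u)$ bounded is radially decreasing.*

*(b) If $0<\alpha<1$, there are a Borel function $f:[0,\infty)\to[1,2]$ and a continuous solution, positive in $B$, that is invariant under no orthogonal map except the identity.*

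*(c) If $0<\alpha<1$, a solution is radially decreasing if (H$_\alpha$) holds, or if $f(u)$ is bounded and $u\in W^{1,1}(\mathbb R^d)$.*

Together with (1), this shows that, for $0<\alpha\le2$, **symmetry holds for all bounded Borel nonlinearities if and only if $1\le\alpha<2$.**

For general operators we assume:

**(U)** The function $j$ is nonincreasing and is not constant on any interval $(0,r)$.

This covers every isotropic unimodal Lévy process with infinite Lévy measure. The kernel may have compact support.

**Theorem 2.** *Assume (U). A solution $u$ is radially decreasing in each of the following cases.*

*(a) $\nabla u\in L^2(\mathbb R^d)$; or $\nabla u\in L^1(\mathbb R^d)$ and $f(u)$ is bounded.*

*(b) $\Omega=B$ and $\int_1^\infty d\rho/\psi(\rho)<\infty$.*

*(c) $\Omega=\mathbb R^d$ and $\psi(\rho)\ge c\rho$ for $\rho\ge1$, with $c>0$.*

*(d) $\Omega=B$, $j$ is strictly decreasing, $\psi(\rho)\ge c\rho^\alpha$ for $\rho\ge1$, with $c>0$ and $0<\alpha<1$, and (H$_\alpha$) holds.*

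For example, (b) and (c) apply to $-\Delta+\varepsilon(-\Delta)^s$ for all $\varepsilon>0$ and $0<s<1$. Thus an arbitrarily small nonlocal term rules out all counterexamples such as (1).

Monotonicity of $j$ cannot be dropped.

**Theorem 3.** *Let $d\ge2$ and $0<\alpha<2$. There are a radial function $0\le k\in C_c^\infty(\mathbb R^d)$ and a positive, increasing, convex, real-analytic function $f$ on $[0,\infty)$ such that*
$$(-\Delta)^{\alpha/2}u+\int(u(x)-u(y))k(x-y)\,dy=f(u)\ \text{ in }B,\qquad u=0\ \text{ outside }B,$$
*has a continuous nonradial solution, positive in $B$. Hence the conjecture in [1, §4.3] is false.*

**What is not proved.** For $\alpha<1$ we do not know whether $\gamma$ is optimal, or whether continuity or monotonicity of $f$ alone suffices.

The proof in [1] does not settle the case of rough monotone $f$ either. It uses $u\in C^\infty(B)$, which is impossible if $f$ jumps inside the range of $u$. It also uses monotonicity of $u$ near each boundary point in a cone of directions. For continuous $u$ these two properties imply $u\in W^{1,1}(\mathbb R^d)$. So Theorem 1 covers every solution with the regularity used in [1].

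### Standard facts

Let $A=(-\Delta)^{\alpha/2}$ and $w=(1-|x|^2)_+^{\alpha/2}$. In $B$, the function $Aw$ is a positive constant, and $A[(1-|x|^2)^2w]$ is a quadratic polynomial in $|x|^2$ [10].

For $g\in L^\infty(B)$, let $Gg\in\mathcal D(B)$ solve $A(Gg)=g$ in $B$. The operator $G$ preserves positivity, $Gg$ is continuous, and $|Gg|\le C\|g\|_\infty w$. If $g$ is smooth, then $Gg$ is smooth in $B$. See [11] and the references there.

## 2. Continuous symmetrization

We use Brock's construction with a bounded speed. Let $E\subset\mathbb R$ be a finite union of compact intervals. Translate each component so that its centre obeys $\dot c=-\tanh c$. When components touch, merge them and continue. This defines $E^t$ for $t\ge0$.

Clearly $|E^t|=|E|$, and intervals centred at $0$ do not move. Between merging times, the distance between any two centres is nonincreasing. Hence $E\subset F$ implies $E^t\subset F^t$. Applying this to $E\cap F$ and $E\cup F$ gives
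$$|E^t\triangle F^t|\le|E\triangle F|.$$
The flow therefore extends by continuity, with the same properties, to all sets of finite measure modulo null sets.

Endpoints move with speed less than $1$. Hence, for finite unions of intervals and $t>0$,
$$(x-t,x+t)\subset E\ \Rightarrow\ x\in E^t,\qquad (x-t,x+t)\cap E=\emptyset\ \Rightarrow\ x\notin E^t.\tag{2}$$
For open $E$ of finite measure, (2) holds for a.e. $x$, by exhausting $E$ with its components.

Write $x=(x_1,x')$. For $0\le u\in L^2(\mathbb R^d)$ set
$$E(x',h)=\{x_1:u(x_1,x')>h\},\qquad u^t(x)=\int_0^\infty 1_{E(x',h)^t}(x_1)\,dh.$$
Then $u^t$ is equimeasurable with $u$, and it vanishes outside $B$ if $u$ does. Since $|E^t\cap F^t|\ge|E\cap F|$, we have $\int u^tv^t\ge\int uv$, and so
$$\|u^t-v^t\|_2\le\|u-v\|_2.\tag{3}$$
If $\partial_1u\in L^1_{\rm loc}$, then (2) gives
$$|u^t(x)-u(x)|\le\int_{-t}^t|\partial_1u(x+\tau e_1)|\,d\tau\quad\text{for a.e. }x.\tag{4}$$

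Suppose that $u$ is continuous on a.e. line parallel to $e_1$. A *segment* is a component $I$ of some $E(x',h)\times\{x'\}$ with $h>0$. We write:

- $I_-,I_+\in\mathbb R^d$ for its left and right endpoints;
- $c(I)\in\mathbb R$ for its centre;
- $\sigma_I$ for the reflection in $\{x_1=c(I)\}$.

A property holds for *a.e. segment* if it holds for all components of $E(x',h)$, for a.e. $(x',h)$.

**Lemma 4.** *Assume (U) and let $0\le u\in\mathcal D(\Omega)$. Then $u^t\in\mathcal D(\Omega)$ and $\mathcal E(u^t)\le\mathcal E(u)$.*

*Suppose also that $u$ is continuous on a.e. line parallel to $e_1$, and that $\mathcal E(u)-\mathcal E(u^{t_n})=o(t_n)$ for some sequence $t_n\downarrow0$. Then a.e. segment $I$ has the following property: for a.e. segment $I'$,*
$$J(I_+-y)=J(I_--y)\quad\text{for a.e. }y\in I'\triangle\sigma_II'.\tag{5}$$
*The last "a.e." refers to length on the line containing $I'$.*

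*Proof.* Let $k\ge0$ be bounded, integrable, radial and nonincreasing. For fixed $x',y'$ put
$$\mathcal I(E,E')=\int_E\int_{E'}k(x_1-y_1,x'-y')\,dy_1\,dx_1.$$
As in [8], we differentiate this for two moving intervals $I,I'$ on these lines. The derivative is
$$D(I,I')=\big(\tanh c(I)-\tanh c(I')\big)\int_{I'}\big[k(I_--y)-k(I_+-y)\big]\,dy_1,$$
which is continuous in the four endpoints.

The function $k(I_+-y)-k(I_--y)$ is odd under $\sigma_I$ and nonnegative on $H=\{y_1>c(I)\}$. On $H$, the function $1_{\sigma_II'}-1_{I'}$ is zero or has the sign of $c(I)-c(I')$. Therefore
$$D(I,I')=|\tanh c(I)-\tanh c(I')|\int_{(I'\triangle\sigma_II')\cap H}\big[k(I_+-y)-k(I_--y)\big]\,dy_1\ge0.\tag{6}$$
For finite unions, $\frac d{dt}\mathcal I(E^t,E'^t)$ is the sum of these terms over pairs of components, except at finitely many times. By approximation, $\mathcal I(E^t,E'^t)\ge\mathcal I(E,E')$ for all sets of finite measure.

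Let $\mathcal E_k$ be the form with kernel $k$ and no local part, so that $\mathcal E_k(u)=\|k\|_1\|u\|_2^2-\int u\,(k*u)$. With $E=E(x',h)$ and $E'=E(y',l)$,
$$\mathcal E_k(u)-\mathcal E_k(u^t)=\int\big[\mathcal I(E^t,E'^t)-\mathcal I(E,E')\big]\,dx'\,dh\,dy'\,dl\ge0.\tag{7}$$
By truncation, $\mathcal E_k(u^t)\le\mathcal E_k(u)$ for every radial nonincreasing Lévy kernel $k$. Also $\|\nabla u^t\|_2\le\|\nabla u\|_2$, because $\|\nabla u\|_2^2=\lim_{\tau\downarrow0}\tau^{-1}\mathcal E_{p_\tau}(u)$ for the heat kernel $p_\tau$. This proves the first assertion.

Now take $k=J/(1+J)$. Both $k$ and $J-k=J^2/(1+J)$ are nonincreasing, so (7) is at most $\mathcal E(u)-\mathcal E(u^t)$. By Fatou's lemma, for a.e. $(x',h,y',l)$,
$$\liminf_{n\to\infty}t_n^{-1}\big[\mathcal I(E^{t_n},E'^{t_n})-\mathcal I(E,E')\big]=0.\tag{8}$$

A function on $\mathbb R$ has only countably many local minimum values. We may therefore assume that $h$ and $l$ are not such values on their respective lines. Let $I,I'$ be components of $E,E'$, and let $\eta>0$. Within distance $\eta$ of each endpoint of $I$, on its outer side, there is an open interval on which $u<h$.

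Let $E_m$ be the union of the first $m$ components of $E$. By (2), there is $t_0>0$ such that, for $t\le t_0$ and all large $m$, the set $E_m^t$ has a component with endpoints within $\eta$ of those of $I$. The same holds for $I'$. Keep only this pair in the derivative of $\mathcal I(E_m^t,E_m'^t)$ and integrate in $t$. Letting $m\to\infty$, then $t\to0$, then $\eta\to0$, we see that the left side of (8) is at least $D(I,I')$.

Thus $D(I,I')=0$. If $c(I)\ne c(I')$, then (6) gives (5). If $c(I)=c(I')$, the set in (5) is empty. ∎

## 3. A symmetry criterion

For a solution $u$ and $v\in\mathcal D(\Omega)$, put
$$R(v)=-\int_\Omega f(u)(v-u).$$
Testing the equation with $v-u$ gives
$$\mathcal E(u)-\mathcal E(v)+\mathcal E(v-u)=2R(v).\tag{9}$$

**Proposition 5.** *Assume (U). Let $u$ be a solution satisfying one of the following:*

*(i) $\nabla u\in L^p(\mathbb R^d)$ with $p=1$ or $p=2$;*

*(ii) $\Omega=B$, $u$ is bounded, and $j$ is strictly decreasing.*

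*Suppose that, in every rotated coordinate system, $u$ has a representative continuous on a.e. line parallel to $e_1$, and $\liminf_{t\downarrow0}R(u^t)/t\le0$. Then $u$ is radially decreasing.*

*Proof.* We may take $j$ right-continuous, with $j(0)=j(0+)$. Fix a coordinate system, and let $\Sigma\subset\overline\Omega$ be the support of the distribution $\partial_1u$.

Call a segment $I$ *good* if it has the property in Lemma 4 and $I_\pm\in\Sigma$. On a.e. line, $u$ is locally constant off $\Sigma$. So, by (9) and Lemma 4, a.e. segment is good. Fix a good segment, let $\lambda$ be its centre, and put $H=\{x_1>\lambda\}$. We will prove:
$$\text{a.e. segment has centre }\lambda,\quad\text{and}\quad\Sigma=\overline\Omega.\tag{10}$$

**Step 1: the equation off $\Sigma$.** If $\partial_1u$ is in $L^2$ or is a finite measure, then
$$J*\partial_1u=0\quad\text{a.e. in }\Omega\setminus\Sigma.\tag{11}$$
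Indeed, let $Q\Subset\Omega\setminus\Sigma$ be an open coordinate cube and let $\phi\in C_c^\infty(Q)$. In $Q$, both $u$ and $f(u)$ are independent of $x_1$. On $\Sigma$ we have $A\phi=-J*\phi$. Since $A\phi$ and its derivatives lie in $L^1\cap L^\infty$,
$$0=\int f(u)\,\partial_1\phi=\int u\,\partial_1A\phi=-\int A\phi\;\partial_1u=\int\phi\,(J*\partial_1u).$$

**Step 2: proof of (10) in case (ii).** Since $j$ is strictly decreasing, (5) forces a.e. segment to have centre $\lambda$. Thus $\partial_1u$ is a nonzero finite measure, nonpositive on $H$ and odd under the reflection $\sigma$ in $\partial H$. For $x\in H\setminus\Sigma$,
$$J*\partial_1u(x)=\int_H\big[J(x-y)-J(x-\sigma y)\big]\,\partial_1u(dy)<0.$$
By (11), $\Omega\cap H\subset\Sigma$. The other half-space is treated in the same way.

Steps 3–5 prove (10) in case (i), where $j$ may have flat parts.

**Step 3: centres are locally constant.** For $\mu\in\mathbb R$, let $O_\mu$ be the largest open set such that a.e. segment with an endpoint in it has centre $\mu$. It exists by Lindelöf's theorem.

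If an open cube meets $\Sigma$, then $u$ is nonconstant on a non-null set of its chords. Hence segments have endpoints in the cube for a non-null set of $(x',h)$. It follows that endpoints of good segments are dense in $\Sigma$, and that the sets $\Sigma\cap O_\mu$ are pairwise disjoint.

Let $I$ be good, with length $2r$. We claim that
$$j(2\delta)>j(r)\quad\Longrightarrow\quad B(I_\pm,2\delta)\subset O_{c(I)}.\tag{12}$$
Such $\delta>0$ exist by (U), and they satisfy $2\delta<r$. For $y\in B(I_+,2\delta)$ we have
$$J(I_+-y)\ge j(2\delta)>j(r)\ge J(I_--y).$$
Suppose that $I'$ has an endpoint in this ball and $c(I')\ne c(I)$. That point is not an endpoint of $\sigma_II'$, so $I'\triangle\sigma_II'$ meets the ball in positive length. By (5), this fails for a.e. $I'$. The argument for $I_-$ is the same.

**Step 4: a sign at right endpoints.** For every good $I$ and every $M\ge0$,
$$\big(\min(J,M)*\partial_1u\big)(I_+)\le0.\tag{13}$$
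For Borel $\phi$ with $\phi\,\partial_1u\in L^1$, the one-dimensional area formula gives
$$\int\phi\,\partial_1u=\int dy'\int_0^\infty dl\sum_{I'}\big[\phi(I'_-)-\phi(I'_+)\big],$$
where the sum runs over the components of $E(y',l)$. So it suffices to show that $J(I_+-I'_-)\le J(I_+-I'_+)$ whenever (5) holds.

Translate so that $I=(-r,r)\times\{x'\}$, and write $I'=(b,b')\times\{y'\}$. If $c(I')\le r$, the inequality follows from the monotonicity of $j$.

Suppose $c(I')>r$. Put $\theta(s)=j\big((s^2+|x'-y'|^2)^{1/2}\big)$ for $s\ge0$. By (5), $\theta(|s-r|)=\theta(s+r)$ for a.e. $s\in(|b|,b')$. Since $\theta$ is monotone, it is constant on $(|s-r|,s+r)$ for every $s\in(|b|,b')$. The union of these intervals is connected and contains $(|b-r|,b'+r)$, which in turn contains $b'-r$. By right continuity, $\theta(|b-r|)=\theta(b'-r)$. This proves (13).

**Step 5: connectedness.** Let $S=\Sigma\cap O_\lambda\cap H$. By Step 3, $S$ is nonempty, and right endpoints of good segments with centre $\lambda$ are dense in it.

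Let $P\in\overline S\cap H$, and choose $\delta>0$ with $j(2\delta)>j((P_1-\lambda)/2)$. Approximating $P$ by such endpoints and using (12), we get $B(P,2\delta)\subset O_\lambda\cap H$. In particular $P\in S$, so $S$ is closed in $H$. Moreover, a.e. segment has no left endpoint in $B(P,2\delta)$, so $\partial_1u\le0$ there.

Write $J=J_1+J_0$ with $J_1=\min(J,j(\delta))\in L^1\cap L^\infty$. The function $J_1*\partial_1u$ is continuous, and by (13) it is nonpositive at $P$. The kernel $J_0\ge0$ vanishes outside $B(0,\delta)$. By (U), $J_0\ge\kappa>0$ on $B(0,2\eta)$ for some $0<\eta<\delta/2$. Hence, for $x\in B(P,\eta)\setminus\Sigma$,
$$J*\partial_1u(x)\le J_1*\partial_1u(x)+\kappa\int_{B(P,\eta)}\partial_1u.$$
The last integral is strictly negative because $P\in\Sigma$. So the right side is negative for $x$ near $P$. By (11), all points of $\Omega$ near $P$ belong to $\Sigma$, and hence to $S$.

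Thus $S\cap\Omega$ is nonempty, open and closed in the connected set $H\cap\Omega$. Therefore $H\cap\Omega\subset\Sigma\cap O_\lambda$. The mirror argument gives the same on the other side of $\partial H$. This applies to the centre of any good segment. Since the sets $\Sigma\cap O_\mu$ are disjoint, (10) follows.

**Step 6: conclusion.** By (10), $u$ is symmetric about $\{x_1=\lambda\}$ and nonincreasing in $|x_1-\lambda|$. There is such a hyperplane for every direction.

If $\Omega=B$, then $\lambda=0$, because $\Sigma=\overline B$ is symmetric about the hyperplane. If $\Omega=\mathbb R^d$, translate so that the hyperplanes for the $d$ coordinate directions pass through $0$. Then $u$ is even. A symmetry hyperplane missing $0$ would now make $u$ periodic, which is impossible for $0\ne u\in L^2$.

So in both cases $u$ is radial, with a nonincreasing profile. Since $\Sigma=\overline\Omega$, the profile is constant on no interval of radii in $\Omega$. It is therefore strictly decreasing and positive. ∎

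## 4. Proof of Theorem 2(a) and (c)

In case (a), $\nabla u\in L^p$ and $f(u)\in L^{p'}(\Omega)$, with $p\in\{1,2\}$. In particular, $u$ has a representative continuous on a.e. line in any given direction.

Put $v_t=(u^t-u)/t$. By (4),
$$|v_t|\le M_t:=\frac1t\int_{-t}^t|\partial_1u(\cdot+\tau e_1)|\,d\tau,\qquad M_t\to2|\partial_1u|\ \text{ in }L^p.$$
Hence $v_{t_n}\rightharpoonup v$ in $L^p$ along some sequence $t_n\downarrow0$; for $p=1$ we use the Dunford–Pettis theorem. Also $|v|\le2|\partial_1u|$, so $v=0$ a.e. on $\{u=0\}$.

Let $g\in C_c^\infty(0,\infty)$ and $\Gamma(q)=\int_0^qg$. Equimeasurability gives $\int\Gamma(u^t)=\int\Gamma(u)$, and therefore
$$\Big|\int g(u)v_t\Big|=\frac1t\Big|\int\big[\Gamma(u^t)-\Gamma(u)-g(u)(u^t-u)\big]\Big|\le C\int\min(1,tM_t)\,M_t\longrightarrow0.$$
For $p=2$ the last integral is $O(t)$. For $p=1$ it tends to $0$ because $M_t$ converges in $L^1$ and $tM_t\to0$ in measure.

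Thus $\int g(u)v=0$ for all such $g$. The image under $u$ of the measure $v\,dx$ is finite on compact subsets of $(0,\infty)$, so it vanishes there. Consequently $\int g(u)v=0$ for every bounded *Borel* function $g$ with compact support in $(0,\infty)$.

Since $f(u)v\in L^1(\Omega)$ and $v=0$ on $\{u=0\}$, truncating $f$ gives $\int_\Omega f(u)v=0$. Hence $R(u^{t_n})/t_n\to0$, and Proposition 5 proves (a).

In case (c), $\psi\hat u=\widehat{f(u)}\in L^2$. So $\nabla u\in L^2$, and (a) applies. ∎

## 5. Regularity in the ball

Let $\Omega=B$, assume (U), and let $u$ be a solution. Constants may depend on $u$, $f$ and $A$. Put
$$\omega(t)^2=\int\min(1,t|\xi|)^2|\hat u|^2\,d\xi,\qquad V(\rho)=\int_{|\xi|>\rho}|\hat u|^2\,d\xi,\qquad N(\rho)=\rho\,\omega(1/\rho).$$
Then
$$N(\rho)^2=\int_0^\rho2rV(r)\,dr,\tag{14}$$
and $N(\rho)$ increases to $\|\nabla u\|_2\in(0,\infty]$. In particular $t\le C\omega(t)$ for $t\le1$.

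If $\tilde u\ge0$ is a standard mollification of $u$ at scale $t$, Plancherel's theorem gives
$$\|u-\tilde u\|_2+t\|\nabla\tilde u\|_2\le C\omega(t).\tag{15}$$

Under (H$_\alpha$), put $\Phi(q)=\int_0^qf$. For $p,q\in[0,\|u\|_\infty]$, in either order,
$$\Phi(q)-\Phi(p)-f(p)(q-p)\le\eta|q-p|^{1+\gamma}+C_\eta|q-p|^2.$$
Hence, for $v\in\mathcal D(B)$ with $0\le v\le\|u\|_\infty$,
$$R(v)\le\int\big[\Phi(u)-\Phi(v)\big]+C\eta\|v-u\|_2^{1+\gamma}+C_\eta\|v-u\|_2^2.\tag{16}$$

The next lemma uses Savaré's variational difference-quotient idea [12], which was applied to the fractional Laplacian in [13].

**Lemma 6.** *For $\rho\ge1$ we have $\psi(\rho)V(\rho)\le C\omega(1/\rho)$. Under (H$_\alpha$) we also have*
$$\psi(\rho)V(\rho)\le C\big(\rho^{-1}+\omega(1/\rho)^{1+\gamma}\big).$$

*Proof.* Write $J=\int1_{B(0,r)}\,m(dr)$ with $m=-dj\ge0$. Then
$$\psi(\rho)=a\rho^2+\int r^d\vartheta(r\rho)\,m(dr),\qquad\vartheta(\rho)=\int_B(1-\cos\rho z_1)\,dz\asymp\min(1,\rho^2).$$
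By the divergence theorem,
$$\rho\vartheta'(\rho)=\int_{\partial B}(1-\cos\rho z_1)\,dS-d\,\vartheta(\rho),$$
so $|\rho\vartheta'|\le C\vartheta$. It follows that
$$|\rho\psi'(\rho)|\le C\psi(\rho),\qquad\psi(\rho')\ge c\,\psi(\rho)\quad\text{for }\rho'\ge\rho.\tag{17}$$

Let $t=1/\rho$. For $e\in B$ define $T_eu(x)=u((1+t)x-te)$. This function vanishes outside $B$. By (17), $\mathcal E(T_eu)\le(1+Ct)\mathcal E(u)$.

Since $\tilde u$ is supported in a fixed ball, $\|T_e\tilde u-\tilde u\|_2\le Ct\|\nabla\tilde u\|_2$. So (15) gives $\|T_eu-u\|_2\le C\omega(t)$. By (9) and the Cauchy–Schwarz inequality,
$$\mathcal E(T_eu-u)\le Ct+2R(T_eu)\le C\omega(t).$$
Under (H$_\alpha$), use instead (16) with $\eta=1$, together with $\int\Phi(T_eu)=(1+t)^{-d}\int\Phi(u)$. This gives
$$\mathcal E(T_eu-u)\le C\big(t+\omega(t)^{1+\gamma}\big).$$

Now $T_eu-T_0u=T_0(u(\cdot-te)-u)$. By (17), the same two bounds therefore hold for
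$$\mathcal E(u(\cdot-te)-u)=2\int\big(1-\cos(te\cdot\xi)\big)\psi(|\xi|)|\hat u|^2\,d\xi.$$
The integral of this expression over $e\in B$ is $2\int\vartheta(t|\xi|)\psi(|\xi|)|\hat u|^2\,d\xi$, which is at least $c\,\psi(\rho)V(\rho)$. ∎

**Proof of Theorem 2(b).** By (14), Lemma 6 and the monotonicity of $N$,
$$N(\rho)^2\le N(1)^2+C\int_1^\rho\frac{N(r)}{\psi(r)}\,dr\le N(1)^2+CN(\rho)\int_1^\infty\frac{dr}{\psi(r)}.$$
So $N$ is bounded, $\nabla u\in L^2$, and part (a) applies. ∎

**Proof of Theorem 2(d).** Let $\beta=(1+\alpha)/2$, so that $\beta(1+\gamma)=1$. For $L\ge1$ put
$$K=\sup_{1\le\rho\le L}\rho^\beta\omega(1/\rho)<\infty.$$
Lemma 6 gives $V(\rho)\le C(1+K^{1+\gamma})\rho^{-1-\alpha}$ on $[1,L]$. Since $\alpha<1$, (14) then gives $N(\rho)^2\le C(1+K^{1+\gamma})\rho^{1-\alpha}$ there. That is,
$$K^2\le C(1+K^{1+\gamma}).$$
As $\gamma<1$, this bounds $K$ independently of $L$. Hence $\omega(t)\le Ct^\beta$ for $t\le1$.

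In particular $u\in H^\sigma(\mathbb R^d)$ for some $\sigma>1/2$. So $u$ has a representative continuous on a.e. line in any given direction. By (3), (4) and (15),
$$\|u^t-u\|_2\le2\|u-\tilde u\|_2+2t\|\nabla\tilde u\|_2\le Ct^\beta.$$
Since $\int\Phi(u^t)=\int\Phi(u)$, (16) yields $R(u^t)\le C\eta t+C'_\eta t^{1+\alpha}$ for every $\eta>0$. Thus $\limsup_{t\downarrow0}R(u^t)/t\le0$, and Proposition 5(ii) applies. ∎

**Proof of Theorem 1(a) and (c).** Everything follows from Theorem 2 except the case $\alpha=1$. In that case it suffices to show that $\nabla u\in L^1(\mathbb R^d)$.

Let $\delta(x)=\operatorname{dist}(x,\partial B)$. Since $u=G[f(u)]$, we have $u\le C\delta^{1/2}$. Off $\partial B$, the distribution $Au$ is a function $g$. It is bounded in $B$, and it is $O(|x|^{-d-1})$ at infinity. For $|x|>1$,
$$|g(x)|=C\int_B\frac{u(y)}{|x-y|^{d+1}}\,dy\le C\int_{|z|\ge\delta(x)}|z|^{-d-1/2}\,dz=C\delta(x)^{-1/2}.$$
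Thus $g\in L^{3/2}(\mathbb R^d)$.

Next we check that $Au$ has no part supported on $\partial B$. Let $\chi_\varepsilon$ be a standard cutoff, equal to $1$ near $\partial B$ and supported in $\{\delta<\varepsilon\}$. For $\phi\in C_c^\infty(\mathbb R^d)$,
$$|A(\phi\chi_\varepsilon)|\le C\varepsilon(\varepsilon+\delta)^{-2}.$$
Where $\delta\le2\varepsilon$, this follows from $|D^2(\phi\chi_\varepsilon)|\le C\varepsilon^{-2}$. Elsewhere it follows by integrating $|x-y|^{-d-1}$ over the shell $\{\delta<\varepsilon\}$. Hence
$$|\langle Au,\phi\chi_\varepsilon\rangle|\le C\int_0^1\frac{\varepsilon r^{1/2}}{(\varepsilon+r)^2}\,dr\le C\varepsilon^{1/2}\to0.$$

So $(-\Delta)^{1/2}u=g$ on all of $\mathbb R^d$. The Riesz transforms are bounded on $L^{3/2}$, so $\nabla u\in L^{3/2}$. Since $u$ has compact support, $\nabla u\in L^1$. ∎

## 6. Proof of Theorem 1(b)

Let $A=(-\Delta)^{\alpha/2}$ with $\alpha<1$. Consider the complete metric space
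$$X=\{g\in C(\overline B):1\le g\le2\}.$$
We show that a generic $g\in X$ is a.e. a Borel function of $Gg$.

Let $Q,Q'\subset B$ be disjoint closed dyadic cubes, and let $n\ge1$. Let $X(Q,Q',n)$ be the set of $g\in X$ for which there are compact sets $K\subset Q$ and $K'\subset Q'$ with
$$|Q\setminus K|+|Q'\setminus K'|<1/n,\qquad (Gg)(K)\cap(Gg)(K')=\emptyset.$$
This set is open, because $G$ is bounded in the supremum norm.

**It is also dense.** Let $g$ be smooth with $1<g<2$ on $\overline B$, and put $u=Gg$. Choose $\eta\in(0,1)$ with $\eta|Q\cup Q'|<1/n$. Choose a smooth $1$-periodic function $\zeta$ with $\zeta(t)=-t$ for $|t|\le(1-\eta)/2$.

Given $\varepsilon>0$, consider the set of $x\in Q\cup Q'$ where
$$\operatorname{dist}\big(u(x)/\varepsilon-\theta,\ \mathbb Z\big)>(1-\eta)/2.$$
The average of its measure over $\theta\in[0,1]$ is $\eta|Q\cup Q'|$. Fix $\theta$ for which the measure is less than $1/n$. Let $K,K'$ be the complements of this set in $Q,Q'$.

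Take $\chi,\chi'\in C_c^\infty(B)$, independent of $\varepsilon$, with $\chi=1$ on $Q\cup Q'$, $\chi'=0$ on $Q$ and $\chi'=1$ on $Q'$. Set
$$v=\varepsilon\chi\,\zeta(u/\varepsilon-\theta)+\tfrac\varepsilon2\chi'\in C_c^\infty(B).$$
Then $u+v$ takes values in $\varepsilon(\theta+\mathbb Z)$ on $K$, and in $\varepsilon(\theta+\frac12+\mathbb Z)$ on $K'$. Moreover $|v|\le C\varepsilon$ and $|\nabla v|\le C$, uniformly in $\varepsilon\le1$. Because $\alpha<1$,
$$\|Av\|_\infty\le C\int\min(\varepsilon,|z|)\,|z|^{-d-\alpha}\,dz=C\varepsilon^{1-\alpha}\to0.$$
Since $G(g+Av)=u+v$, the function $g+Av$ belongs to $X(Q,Q',n)$ for small $\varepsilon$. This proves density.

By Baire's theorem, some $g$ lies in all the sets $X(Q,Q',n)$. Put $u=Gg$. It is continuous, and $u\ge G1>0$ in $B$. For $E\subset B$, let $\mu_E$ be the image under $u$ of Lebesgue measure on $E$. By construction, $\mu_Q\perp\mu_{Q'}$ for all disjoint $Q,Q'$ as above.

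The open set $B\setminus Q$ is a countable union of such cubes $Q'$. Hence $\mu_Q\perp\mu_{B\setminus Q}$. This means that $Q=B\cap u^{-1}(S)$, up to a null set, for some Borel set $S\subset\mathbb R$. The subsets of $B$ with this property form a $\sigma$-algebra, so they include all Borel sets.

It follows that $g=f(u)$ a.e. for a Borel function $f$, which we may truncate to take values in $[1,2]$. Thus $u=G[f(u)]$ is a solution.

Finally, suppose that $u\circ T=u$ for an orthogonal map $T\ne\mathrm{id}$. Choose $Q$ with $TQ\cap Q=\emptyset$. Then $0\ne\mu_Q=\mu_{TQ}\le\mu_{B\setminus Q}$, which contradicts $\mu_Q\perp\mu_{B\setminus Q}$. ∎

## 7. Proof of Theorem 3

Let $s=\alpha/2$ and $A=(-\Delta)^s$. Put
$$w=(1-|x|^2)_+^s,\qquad W=(1-|x|^2)_+^{s+2},\qquad Y(x)=x_1^2-|x|^2/d,$$
and let $\mathcal K=\operatorname{span}\{1,|x|^2,|x|^4\}$.

**Step 1: polynomial kernels.** Let $\mathcal S$ be the class of nonzero, nonnegative integrable functions that vanish outside $B$ and are invariant under $O(1)\times O(d-1)$. For $u\in\mathcal S$ put
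$$m_i=\int|y|^iu(y)\,dy,\qquad\Theta(u)=\frac1{m_0}\int Yu.$$
Note that $0\le m_2,m_4\le m_0$, and that $\Theta(u)=0$ if $u$ is radial. Expanding $|x-y|^2$ and $|x-y|^4$ gives
$$\begin{aligned}1*u&=m_0,\qquad|\cdot|^2*u=m_0|x|^2+m_2,\\ |\cdot|^4*u&=m_0\Big(|x|^4+\frac{4d}{d-1}\Theta(u)Y\Big)+\Big(2+\frac4d\Big)m_2|x|^2+m_4.\end{aligned}\tag{18}$$
In particular, the space $\mathcal K*u$ contains the constants and depends only on $\Theta(u)$.

**Step 2: a nonradial family.** Since $W$ is radial, $\mathcal K*W=\mathcal K$. By the facts in Section 1, there is therefore $k_*\in\mathcal K$ with $AW=k_**W$ in $B$. Define
$$v=W+\tau\Delta W+\tau'(\partial_1^2-\Delta/d)W.$$
Differentiating gives $Av=k_**v$ in $B$.

With $q=1-|x|^2$ and $C_1=4(s+1)(s+2)$, we have explicitly
$$v=w\Big[q^2+\tau\big(C_1(1-q)-2d(s+2)q\big)+\tau'C_1Y\Big]\in\mathcal D(B).$$
The coefficient of $\tau$ is positive near $q=0$. Choose $\tau>0$ small, and then $\tau'>0$ small, so that $v\ge2\kappa w$ for some $\kappa>0$. Then $v\in\mathcal S$ and $\Theta(v)>0$.

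For $|t|\le\kappa$ put $v_t=v+tw\ge\kappa w$. Then
$$\Theta(v_{-\kappa})>\Theta(v)>\Theta(v_\kappa).\tag{19}$$
Since $Aw$ is constant in $B$, the polynomial $P_t=Av_t|_B$ belongs to $\mathcal K*v$. Its coefficients are bounded uniformly in $t$.

The system (18) is triangular. Hence there is a constant $c>0$ with the following property. Whenever $u\in\mathcal S$, $\Theta(u)=\Theta(v)$ and $|t|\le\kappa$, there is $k_0\in\mathcal K$ with
$$P_t=k_0*u,\qquad|k_0(z)|<c/m_0\quad\text{for }|z|\le2,\tag{20}$$
where $m_0=\int u$. Fix this $c$.

**Step 3: a nonlinear correction.** For $\varepsilon>0$, let $z_t\in\mathcal D(B)$ solve
$$Az_t=2c\exp\big(-(v_t+z_t^+)/\varepsilon\big)\quad\text{in }B.$$
The right side is bounded and nonincreasing in $z_t$. So there is exactly one solution, obtained by minimizing a strictly convex coercive functional. It is continuous, and by uniqueness it is invariant under $O(1)\times O(d-1)$.

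Testing the difference of two such equations with $z_t-z_{t'}$ gives
$$\mathcal E(z_t-z_{t'})\le C_\varepsilon|t-t'|\,\|z_t-z_{t'}\|_2.$$
So $t\mapsto z_t$ is continuous in $L^2$. Moreover,
$$0\le z_t\le2c\,G\big[e^{-\kappa w/\varepsilon}\big],$$
and the right side tends to $0$ in $L^2$ as $\varepsilon\to0$.

Fix $\varepsilon$ so small that (19) remains true with $v_{\pm\kappa}+z_{\pm\kappa}$ in place of $v_{\pm\kappa}$. By the intermediate value theorem, there is $t$ such that $u=v_t+z_t$ satisfies $\Theta(u)=\Theta(v)>0$. This function $u$ is continuous, positive in $B$, and not radial.

**Step 4: the equation.** Take $k_0$ from (20). The radial polynomial $k_0+c/m_0$ is positive on $\{|z|\le2\}$. Extend it from this ball to a radial function $0\le k\in C_c^\infty(\mathbb R^d)$ with $M:=\int k>2c/\varepsilon$.

In $B$ we have $k*u=P_t+c$ and $Au=P_t+2ce^{-u/\varepsilon}$. Therefore
$$Au+Mu-k*u=f(u)\quad\text{in }B,\qquad\text{where}\quad f(r)=Mr-c+2ce^{-r/\varepsilon}.$$
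Here $f(0)=c>0$, and $f'>0$ and $f''>0$ on $[0,\infty)$.

The operator on the left is minus the generator of the sum of a symmetric $\alpha$-stable process and an independent, rotationally invariant compound Poisson process. ∎
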